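\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{question}[proposition]{Question}
\newtheorem{conjecture}[proposition]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\x}{\mathbf x}

\begin{document}

\title{On the tolerance complexes of convex sets}
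\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{tolerance complex, collapsibility, Leray number, Helly number, symbolic power, regularity}
\subjclass[2020]{52A35, 05E45, 13F55}

\begin{abstract}
Kim and Lew conjectured that the $t$-tolerance complex of a $d$-Leray complex is $(\eta(d+1,t+1)-1)$-Leray, where $\eta$ is the Erd\H{o}s--Gallai number, and that the same holds with ``collapsible'' in place of ``Leray''. In this article, we prove both conjectures for nerves of convex sets in $\RR^d$, for all $d$ and $t$. More precisely, we show that the best possible bound in both statements is one less than the Helly number with tolerance $t$. The same number is the sharp bound for the regularity of the quotient by the $(t+1)$-st symbolic power of the Stanley--Reisner ideal. Furthermore, we show that the $t$-tolerance complex of every $d$-collapsible complex has collapsibility number bounded in terms of $d$ and $t$ alone. We do not obtain the conjectured value of the bound in that generality.
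\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a simplicial complex on a finite set $V$, and let $I_K$ be its Stanley--Reisner ideal in $R=\K[x_v: v\in V]$, where $\K$ is a field. An important source of examples is convex geometry. The nerve of a family $(A_v)_{v\in V}$ of convex sets in $\RR^d$ records which subfamilies have a common point, and a complex of this form is called $d$-representable. In 1975, Wegner \cite{Wegner} proved that $d$-representable complexes are $d$-collapsible, and that $d$-collapsible complexes are $d$-Leray (see Section \ref{sec:prelim} for the definitions). By Hochster's formula, the last property says that $\reg(R/I_K)\le d$. Each of these properties implies Helly's theorem, as well as its colorful version \cite{KM05}.

A subfamily has a common point \emph{with tolerance $t$} if some point lies in all but at most $t$ of its members. These subfamilies form the \emph{$t$-tolerance complex}
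\[
\T_t(K)=\{\sigma\subseteq V\mid \sigma\setminus\tau\in K\text{ for some }\tau\subseteq\sigma\text{ with }|\tau|\le t\}.
\]
Its non-faces correspond to the square-free monomials of the symbolic power $I_K^{(t+1)}$. Montejano and Oliveros \cite{MO} proved that the minimal non-faces of $\T_t(K)$ have at most $\eta(d+1,t+1)$ elements whenever those of $K$ have at most $d+1$. Here $\eta(r,k)$ is the Erd\H{o}s--Gallai number, that is, the largest order of an $r$-uniform $k$-critical hypergraph. Erd\H{o}s and Gallai \cite{EG} computed $\eta(2,k)=2k$ and $\eta(r,2)=\lfloor (r+2)^2/4\rfloor$, and Tuza \cite{Tuza} determined $\eta(r,k)$ up to a constant factor. Later, Kim and Lew \cite{KL} proposed the following tolerant analogue of Wegner's theorem.

\begin{conjecture}[Kim--Lew]\label{conj}
Let $K$ be a simplicial complex and let $t\ge 0$.
\begin{enumerate}
\item If $K$ is $d$-Leray, then $\T_t(K)$ is $(\eta(d+1,t+1)-1)$-Leray.
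\item If $K$ is $d$-collapsible, then $\T_t(K)$ is $(\eta(d+1,t+1)-1)$-collapsible.
\end{enumerate}
\end{conjecture}

Let us summarize the earlier work on this conjecture. For a $d$-collapsible complex $K$, Kim and Lew \cite{KL} bounded the Leray number of $\T_t(K)$ by a recursively defined function, which is exponential in $t$ when $d\ge2$. They reached the conjectured Leray bound for such $K$ when $d=1$ and when $(d,t)=(2,1)$. Recently, Selvaraja \cite{Sel} studied tolerance complexes of chordal graphs, which form the case $d=1$. The same article proves part (1) for flag complexes when $t\le3$, and for independence complexes of bipartite and chordal graphs for all $t$. To our knowledge, neither part was known for nerves of convex sets in general, and for $d\ge2$ and $t\geq 1$ no bound in terms of $d$ and $t$ was known for the collapsibility of $\T_t(K)$.

In this work, we settle both parts for nerves of convex sets, which is the setting that motivated the conjecture. Let $h_t(\RR^d)$ be the \emph{Helly number with tolerance $t$}: the largest size of a family of convex sets in $\RR^d$ that has no common point with tolerance $t$, although all its proper subfamilies have one. By \cite{MO}, $h_t(\RR^d)\le\eta(d+1,t+1)$. We prove the following.

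\medskip
\noindent\textbf{Theorem} (Theorem \ref{main} and Corollary \ref{KLconvex}). \emph{Let $K$ be the nerve of a finite family of convex sets in $\RR^d$, let $t\ge0$, and put $h=h_t(\RR^d)$. Then}
\begin{enumerate}
\item \emph{$\T_t(K)$ is $(h-1)$-collapsible, and hence $(h-1)$-Leray over every field;}
\item $\reg(R/I_K^{(t+1)})\le h-1$.
\end{enumerate}
\emph{All three bounds are attained. In particular, both parts of Conjecture \ref{conj} hold for $d$-representable complexes.}
\medskip

Thus the largest Leray number, the largest collapsibility number and the largest dimension of a minimal non-face coincide on the class of these tolerance complexes. This is a statement about the whole class: Selvaraja \cite{Sel} showed that the Leray number of an individual tolerance complex can exceed the dimensions of its minimal non-faces by any amount. The theorem also holds when the common points are required to lie in a closed subset of $\RR^d$, such as $\mathbb Z^d$. For $d=1$, part (2) is a case of the work of Ahmed and Namiq \cite{AN} on co-chordal graphs.

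Our method resembles the computation of the regularity of $3$-path ideals of chordal graphs by Das, Roy and Saha \cite{DRS}. They split the ideal at a simplicial vertex into two parts that are allowed to overlap. The overlap is a monomial times an ideal $L$, which they take apart by successive colons with variables. Each colon is a smaller instance of the problem, and the degree spent on it is paid for by enlarging an induced matching. In our argument, the counterpart of the simplicial vertex is the extreme point of a sweep, as in Wegner's proof; extreme points that may violate a few constraints also occur in the work of Matou\v{s}ek \cite{Mat}. The counterpart of the induced matching is a set of members that no tolerant obstruction can do without. The new step is Lemma \ref{splitting}, where we exchange a set of the family for a larger auxiliary convex set. This makes the problem closed under colons, and it lets us account for every unit of degree exactly.

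Our second main result applies an overlapping splitting to an arbitrary collapsible complex.

\medskip
\noindent\textbf{Theorem \ref{general}.} \emph{If $K$ is $d$-collapsible, then $\T_t(K)$ is $\left(t+(d^2+d+1)\binom{t+d+1}{t}\right)$-collapsible.}
\medskip

This establishes the qualitative content of Conjecture \ref{conj}(2), with a bound that is polynomial in $t$ for fixed $d$ and polynomial in $d$ for fixed $t$. The bound is larger than the conjectured one, and we do not settle Conjecture \ref{conj} for arbitrary collapsible or Leray complexes.

The article is arranged as follows. Section \ref{sec:prelim} fixes the notation and introduces the filtrations that we use to treat collapsibility and regularity together. Section \ref{sec:convex} proves the sharp bounds for convex sets and deduces a colorful Helly theorem with tolerance. Section \ref{sec:collapsible} deals with arbitrary collapsible complexes. Section \ref{sec:final} extends the sharp bounds to abstract convex geometries and closes with some questions.

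\section{Preliminaries}\label{sec:prelim}

This section collects the definitions and the standard facts needed later. We write $\N=\{0,1,2,\ldots\}$. For $b\in\N^V$, we put $|b|=\sum_v b_v$ and $\x^b=\prod_v x_v^{b_v}$, and we compare vectors componentwise. For $W\subseteq V$, we regard $\N^W$ as the set of vectors supported in $W$. Subsets of $V$ are identified with vectors in $\{0,1\}^V$.

\subsection{Simplicial complexes:}
A \emph{complex} on $V$ is a family $K\subseteq 2^V$ closed under taking subsets. We allow the void complex $K=\emptyset$, and we do not require singletons to be faces.
\begin{enumerate}
\item For $U\subseteq V$, the \emph{induced subcomplex} is $K[U]=K\cap 2^U$. The \emph{link} of $\sigma$ is $\lk_K(\sigma)=\{\rho\subseteq V\setminus\sigma\mid \rho\cup\sigma\in K\}$.
\item A face is \emph{free} if it lies in exactly one maximal face. The complex $K$ is \emph{$k$-collapsible} if it can be reduced to the void complex by repeatedly choosing a free face $\sigma$ with $|\sigma|\le k$ and deleting all faces that contain $\sigma$.
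\item The complex $K$ is \emph{$k$-Leray} if $\widetilde H_i(K[U];\K)=0$ for all $i\ge k$ and all $U\subseteq V$.
\end{enumerate}

\begin{lemma}[\cite{Wegner,KM06}]\label{standard}
Every $k$-collapsible complex is $k$-Leray. If $K$ is $k$-Leray, then its links are $k$-Leray, and its minimal non-faces have at most $k+1$ elements.
\end{lemma}

We shall also use the skew version of the two families theorem of Bollob\'as.

\begin{theorem}[Frankl \cite{Frankl}, Kalai \cite{Kalai}]\label{skew}
Let $e_1,\ldots,e_m$ be sets of size at most $r$, and let $\tau_1,\ldots,\tau_m$ be sets of size at most $t$. If $e_i\cap\tau_i=\emptyset$ for all $i$, and $e_i\cap\tau_j\ne\emptyset$ for all $i<j$, then $m\le\binom{r+t}{t}$.
\end{theorem}

\subsection{Helly numbers with tolerance:}
Fix an integer $t\ge0$ and a non-empty closed set $\Omega\subseteq\RR^d$. The main case is $\Omega=\RR^d$. A \emph{list} is a finite indexed family of convex subsets of $\RR^d$. Its members may be empty and may be repeated, and they are always counted with repetition. For a list $\G$ and a point $p$, let $\delta_\G(p)$ be the number of members of $\G$ that do not contain $p$.

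\begin{definition}
A list $\G$ is \emph{blocking} if $\delta_\G(p)\ge t+1$ for every $p\in\Omega$. The \emph{Helly number with tolerance $t$} of $\Omega$, denoted by $h_t(\Omega)$, is the supremum of the sizes of the blocking lists that have no proper blocking sublist.
\end{definition}

For example, $h_0(\RR^d)=d+1$ by Helly's theorem, and $h_0(\mathbb Z^d)=2^d$ by Doignon's theorem \cite{Doignon}.

The \emph{covering number} of a hypergraph is the least size of a set meeting all its edges. A hypergraph is \emph{$k$-critical} if its covering number is $k$ and drops when any edge is deleted. The number $\eta(r,k)$ is the largest size of the union of the edges of an $r$-uniform $k$-critical hypergraph. We include the short proof of the following result in our notation.

\begin{lemma}[Montejano--Oliveros \cite{MO}]\label{MOlemma}
If $h_0(\Omega)\le r$, then $h_t(\Omega)\le\eta(r,t+1)$.
\end{lemma}

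\begin{proof}
Let $\G$ be a minimal blocking list. Take as edges the minimal sublists with no common point in $\Omega$. They are non-empty, have at most $r$ members, and form a hypergraph with covering number at least $t+1$. Enlarge each edge to size $r$ with new vertices belonging to that edge only. This does not change the covering number, since a new vertex in a cover can be replaced by an old vertex of the same edge. Now pass to a $(t+1)$-critical subhypergraph. Its old vertices form a blocking sublist of $\G$, which must be all of $\G$. Hence $|\G|\le\eta(r,t+1)$.
\end{proof}

\subsection{Tolerance complexes and symbolic powers:}
For a complex $K$, the $(t+1)$-st symbolic power of $I_K$ is
\[
I_K^{(t+1)}=\bigcap_{F\in K}\langle x_v\mid v\notin F\rangle^{t+1}.
\]
Hence $\x^b\notin I_K^{(t+1)}$ if and only if $\sum_{v\notin F}b_v\le t$ for some $F\in K$. In particular, the square-free monomials outside $I_K^{(t+1)}$ correspond to the faces of $\T_t(K)$.

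The \emph{$\Omega$-nerve} of a list $(A_v)_{v\in V}$ is the complex of all $\sigma\subseteq V$ with $\Omega\cap\bigcap_{v\in\sigma}A_v\ne\emptyset$. We let a vector $b\in\N^V$ also stand for the list consisting of $b_v$ copies of $A_v$ for each $v$, and we write $+$ for the concatenation of lists. If $K$ is the $\Omega$-nerve, then
\begin{equation}\label{dictionary}
\x^b\in I_K^{(t+1)}\quad\Longleftrightarrow\quad\text{the list $b$ is blocking.}
\end{equation}

\subsection{Filtrations:}
Let $\Lambda$ be either $\N^V$ or $\{0,1\}^V$. A \emph{cell} with \emph{apex} $u\in\Lambda$ is a set $(u+\N^Z)\cap\Lambda$, where $Z\subseteq V$. The cells of $\{0,1\}^V$ are the intervals $[\sigma,F]=\{\rho\mid\sigma\subseteq\rho\subseteq F\}$. The next definition is a combinatorial form of the prime filtrations studied in \cite{HP}.

\begin{definition}
An ordered partition $D=E_1\sqcup\cdots\sqcup E_n$ of a set $D\subseteq\Lambda$, with empty parts allowed, is \emph{descending} if $b\in E_i$, $b'\in E_j$ and $b\le b'$ imply $j\le i$. The set $D$ is \emph{$k$-filtered} if it has a descending partition into cells whose apexes $u$ satisfy $|u|\le k$. The empty set is $k$-filtered for every integer $k$.
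\end{definition}

Note that a descending partition of $D$ restricts to a descending partition of any subset of $D$.

\begin{lemma}\label{operations}
The following statements hold in $\Lambda$.
\begin{enumerate}
\item A set that has a descending partition into $k$-filtered parts is $k$-filtered.
\item Let $D$ be $k$-filtered and supported in $W$. Let $u\in\Lambda$ and $Z\subseteq V$ satisfy $(\supp u\cup Z)\cap W=\emptyset$. Then $(u+D+\N^Z)\cap\Lambda$ is $(k+|u|)$-filtered.
\item The intersection of two cells is either empty or a cell whose apex is the componentwise maximum of the two apexes. Consequently, the intersection of a $k$-filtered set and an $l$-filtered set is $(k+l)$-filtered.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), concatenate the partitions of the parts. For (2), replace each cell $E$ of $D$ by the cell $(u+E+\N^Z)\cap\Lambda$. The new partition is descending, because restricting vectors to $W$ preserves inequalities. For (3), observe that $u+\N^Z$ is a product of singletons and rays, and that two such factors meet in the empty set, a singleton or a ray. The last assertion follows by ordering the pairwise intersections of cells lexicographically.
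\end{proof}

\begin{lemma}\label{meaning}
\leavevmode
\begin{enumerate}
\item A complex is $k$-collapsible if and only if it is $k$-filtered in $\{0,1\}^V$.
\item Let $I\subsetneq R$ be a monomial ideal such that $\{b\mid\x^b\notin I\}$ is $k$-filtered in $\N^V$. Then $\reg(R/I)\le k$, and the square-free monomials outside $I$ form a $k$-collapsible complex.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A sequence of collapses removes intervals $[\sigma_i,F_i]$ that form a descending partition. Conversely, given such a partition, the union of the intervals with index at least $i$ is a complex. Its faces containing $\sigma_i$ are exactly those in $[\sigma_i,F_i]$, so $\sigma_i$ is free in it.

(2) Let $u_i+\N^{Z_i}$, $1\le i\le n$, be the cells. Let $I_i$ be the span of $I$ and of the monomials in the first $i$ cells. Since the partition is descending, $I=I_0\subset I_1\subset\cdots\subset I_n=R$ is a chain of ideals, and
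\[
I_i/I_{i-1}\cong\bigl(R/\langle x_v\mid v\notin Z_i\rangle\bigr)(-|u_i|).
\]
This module has regularity $|u_i|\le k$, and so $\reg(R/I)\le k$. Finally, each cell meets $\{0,1\}^V$ in the empty set or in an interval with the same apex. Hence (1) gives the last assertion.
\end{proof}

By intersecting a filtration with an interval, one recovers the known fact that induced subcomplexes \cite{Wegner} and links \cite{Khm} of a $k$-collapsible complex are $k$-collapsible.

\section{Tolerance complexes of convex sets}\label{sec:convex}

In this section, we prove the sharp bounds for $\Omega$-nerves. Throughout, we assume that $h=h_t(\Omega)$ is finite. We begin with two geometric lemmas. The first allows us to assume that our sets are compact.

\begin{lemma}\label{compact}
Let $B_1,\ldots,B_n$ be convex sets and let $Y\subseteq\Omega$ be finite. There are compact convex sets $B_i'\subseteq B_i$ with $B_i'\cap Y=B_i\cap Y$ and with the following property. For every $m\in\N^n$, the list with $m_i$ copies of each $B_i$ is blocking if and only if the list with $m_i$ copies of each $B_i'$ is blocking.
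\end{lemma}

\begin{proof}
Enlarge $Y$ so that it contains a point of each non-empty set $\Omega\cap\bigcap_{i\in J}B_i$, where $J\subseteq\{1,\ldots,n\}$. Put $B_i'=\conv(B_i\cap Y)$. Then $B_i'\subseteq B_i$ and $B_i'\cap Y=B_i\cap Y$. Shrinking the members of a blocking list leaves it blocking. Conversely, suppose that $p\in\Omega$ misses at most $t$ members of the original list. The point of $Y$ chosen for $J=\{i\mid p\in B_i\}$ lies in $B_i'$ for all $i\in J$. Thus it misses at most $t$ members of the new list.
\end{proof}

The second lemma provides a sweep of $\RR^d$ that starts from a prescribed convex set.

\begin{lemma}\label{sweep}
Let $A\subseteq\RR^d$ be compact and convex, possibly empty. There is a total order $\prec$ on $\RR^d$ with the following properties, where $H_p=\{q\mid q\prec p\}$.
\begin{enumerate}
\item Every non-empty closed set has a least element.
\item For every $p$, the sets $H_p$ and $H_p\cup\{p\}$ are convex.
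\item If $p\notin A$, then $A\subseteq H_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be the distance to $A$ if $A\neq\emptyset$, and the Euclidean norm otherwise. This function is continuous and convex, and its sublevel sets are compact. Order the points $p$ lexicographically by $(f(p),p_1,\ldots,p_d)$. Property (3) is clear, and (1) follows by minimizing $f,p_1,\ldots,p_d$ in turn.

For (2), let $q''$ be a proper convex combination of $q,q'\prec p$. Then $f(q'')\le f(p)$. If the inequality is strict, then $q''\prec p$. Otherwise, convexity forces $f(q)=f(q')=f(p)$. In that case $q$ and $q'$ precede $p$ in the lexicographic order of the coordinates, and hence so does $q''$. The same argument applies to $H_p\cup\{p\}$.
\end{proof}

To obtain a statement that is stable under colons, we allow a fixed list $\G$ alongside the sets that correspond to variables.

\begin{definition}\label{certified}
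Let $\G$ be a list and let $(A_w)_{w\in W}$ be another list. Put
\[
L(\G,W)=\{b\in\N^W\mid \G+b\text{ is blocking}\}.
\]
A \emph{certificate} for $(\G,W)$ is a point $p\in\Omega$ such that $\delta_\G(p)=t+1$ and $p\in A_w$ for all $w\in W$. A member of $\G$ is \emph{certified} if it does not contain some certificate. We write $c(\G,W)$ for the number of certified members.
\end{definition}

The set $L(\G,W)$ consists of the exponents of the monomials in an ideal. Fix $v\in W$ and put $W'=W\setminus\{v\}$. For $j\ge0$, let $\G_j$ be the list $\G$ together with $j$ copies of $A_v$, and put $L_j=L(\G_j,W')$. Thus $L_j$ describes the colon of our ideal by $x_v^j$, restricted to the variables in $W'$. We have $L_0\subseteq L_1\subseteq\cdots$. Also, $L_j=L_{t+1}$ for $j\ge t+1$, because every point outside $A_v$ already misses $t+1$ members of $\G_{t+1}$.

The following lemma splits the difference of two consecutive colons into smaller instances of the same kind. Its last assertion says that each unit of degree produces a new certified member.

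\begin{lemma}\label{splitting}
Assume that the members of $\G$ and the sets $A_w$, $w\in W$, are compact, and let $j\ge1$. Then $L_j\setminus L_{j-1}$ has a descending partition into finitely many sets of the form
\[
u+L(\G',W''),\qquad\text{where } W''\subseteq W',\quad u\in\N^{W'\setminus W''},
\]
and where $c(\G',W'')\ge c(\G,W)+j+|u|$.
\end{lemma}

\begin{proof}
Put $E=L_j\setminus L_{j-1}$, and let $\prec$ be the order given by Lemma \ref{sweep} for $A=A_v$. For $b\in E$, consider
\[
\Omega_b=\{p\in\Omega\mid\delta_{\G_{j-1}+b}(p)\le t\}.
\]
This set is non-empty because $b\notin L_{j-1}$. It is closed, being a finite union of intersections of closed sets. Since $b\in L_j$, adding one copy of $A_v$ makes the list blocking. Therefore,
\begin{equation}\label{exact}
p\notin A_v\quad\text{and}\quad\delta_{\G_{j-1}+b}(p)=t\qquad\text{for every }p\in\Omega_b.
\end{equation}

Let $p(b)$ be the least element of $\Omega_b$. For a point $p$, put $W_p=\{w\in W'\mid p\in A_w\}$, and let $u(b)$ be the restriction of $b$ to $W'\setminus W_{p(b)}$. By \eqref{exact},
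\begin{equation}\label{size}
|u(b)|=t-\delta_{\G_{j-1}}(p(b)).
\end{equation}
The set $\Omega_b$ depends only on the numbers $\min\{b_w,t+1\}$, so the pair $(p(b),u(b))$ takes finitely many values. Let $E_{p,u}$ be the set of all $b\in E$ for which this pair equals $(p,u)$. Order the non-empty sets $E_{p,u}$ by decreasing $p$, breaking ties arbitrarily.

\medskip
\noindent\textbf{Claim 1}: This partition of $E$ is descending.

\noindent\textbf{Proof of Claim 1}: Let $b\le b'$ in $E$. Then $\Omega_{b'}\subseteq\Omega_b$, and so $p(b')\succeq p(b)$. If $p(b')=p(b)$, then $u(b)\le u(b')$. These two vectors have the same size by \eqref{size}, and hence they are equal. This proves the claim.

\medskip
Now fix a non-empty part $E_{p,u}$. By \eqref{exact} and Lemma \ref{sweep}(3), we have $A_v\subseteq H_p$. Let $\G'$ be the list $\G_{j-1}+u$ together with one copy of the convex set $H_p$. In other words, $\G'$ is obtained from $\G_j+u$ by exchanging the last copy of $A_v$ for the larger set $H_p$.

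\medskip
\noindent\textbf{Claim 2}: $E_{p,u}=u+L(\G',W_p)$.

\noindent\textbf{Proof of Claim 2}: Every element of either side has the form $b=u+a$ with $a\in\N^{W_p}$. Suppose that $b\in E_{p,u}$, and let $q\in\Omega$. If $q\in H_p$, then $q\notin\Omega_b$, and so
\[
\delta_{\G'+a}(q)=\delta_{\G_{j-1}+b}(q)\ge t+1.
\]
If $q\notin H_p$, then $q\notin A_v$, and so
\[
\delta_{\G'+a}(q)=\delta_{\G_j+b}(q)\ge t+1.
\]
Thus $a\in L(\G',W_p)$.

Conversely, suppose that $\G'+a$ is blocking. Since $A_v\subseteq H_p$, the list $\G_j+b$ is blocking too, that is, $b\in L_j$. The point $p$ lies in $A_w$ for all $w\in W_p$, so \eqref{size} gives $\delta_{\G_{j-1}+b}(p)=t$. Hence $b\notin L_{j-1}$ and $p\in\Omega_b$. For $q\in\Omega\cap H_p$, we have $\delta_{\G_{j-1}+b}(q)=\delta_{\G'+a}(q)\ge t+1$. Therefore $p(b)=p$ and $u(b)=u$, as required.

\medskip
\noindent\textbf{Claim 3}: $c(\G',W_p)\ge c(\G,W)+j+|u|$.

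\noindent\textbf{Proof of Claim 3}: The list $\G'$ consists of $\G$ and of $j+|u|$ new members: $j-1$ copies of $A_v$, the members of $u$, and $H_p$. A certificate $q$ for $(\G,W)$ lies in $A_w$ for every $w\in W$. In particular, $q\in A_v\subseteq H_p$, so $q$ lies in all the new members. Thus $q$ is a certificate for $(\G',W_p)$, and the certified members of $\G$ remain certified.

On the other hand, $p$ lies in none of the new members, and $\delta_{\G'}(p)=t+1$ by \eqref{size}. Since $p\in A_w$ for all $w\in W_p$, the point $p$ is a certificate for $(\G',W_p)$. Hence all the new members are certified.

\medskip
The three claims prove the lemma, with $W''=W_p$.
\end{proof}

\begin{proposition}\label{key}
For any lists $\G$ and $(A_w)_{w\in W}$, the set $L(\G,W)$ is $(h-c(\G,W))$-filtered.
\end{proposition}

\begin{proof}
We use induction on $|W|$, for all lists simultaneously. Write $c=c(\G,W)$.

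Let $W=\emptyset$. If $\G$ is not blocking, then $L(\G,W)$ is empty and there is nothing to prove. Otherwise, $L(\G,W)=\{0\}$, and we must show that $c\le h$. A certificate misses exactly $t+1$ members of $\G$. Hence a sublist that omits a certified member is not blocking. A minimal blocking sublist of $\G$ therefore contains all the certified members, and so $c\le h$.

Now let $W\ne\emptyset$. Apply Lemma \ref{compact} to the members of $\G$ and the sets $A_w$, with $Y$ containing one suitable certificate for each certified member. This leaves $L(\G,W)$ unchanged and does not decrease $c$. We may thus assume that all these sets are compact.

Choose $v\in W$ and use the notation preceding Lemma \ref{splitting}. Put $E_0=L_0$ and $E_j=L_j\setminus L_{j-1}$ for $j\geq 1$, and let $\mathbf e_v$ be the unit vector at $v$. A vector $b\in\N^W$ lies in $L(\G,W)$ if and only if its restriction to $W'$ lies in $L_{b_v}$. Consequently,
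\begin{equation}\label{colons}
L(\G,W)=\bigsqcup_{j=0}^{t+1}\bigl(j\mathbf e_v+E_j+\N^{\{v\}}\bigr).
\end{equation}
This partition, ordered by increasing $j$, is descending because each $L_j$ is closed upwards.

We show that $E_j$ is $(h-c-j)$-filtered. For $j=0$, this follows from the induction hypothesis, since $c(\G,W')\ge c$. Let $j\ge1$, and consider a part $u+L(\G',W'')$ of the partition in Lemma \ref{splitting}. Since $|W''|<|W|$, the induction hypothesis shows that $L(\G',W'')$ is $(h-c-j-|u|)$-filtered. By Lemma \ref{operations}(2), the part is $(h-c-j)$-filtered. By Lemma \ref{operations}(1), so is $E_j$.

It follows from Lemma \ref{operations}(2) that each part of \eqref{colons} is $(h-c)$-filtered. One more application of Lemma \ref{operations}(1) completes the proof.
\end{proof}

We can now prove the main result of this section. It remains to make the first splitting, and this is where we gain one unit over the bound $h$.

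\begin{theorem}\label{main}
Let $\Omega\subseteq\RR^d$ be non-empty and closed, with $h=h_t(\Omega)$ finite. Let $K$ be the $\Omega$-nerve of a finite family of convex sets. Then
\begin{enumerate}
\item $\T_t(K)$ is $(h-1)$-collapsible, and hence $(h-1)$-Leray over every field;
\item $\reg(R/I_K^{(t+1)})\le h-1$.
\end{enumerate}
Moreover, there is a family for which all these bounds are attained.
\end{theorem}

\begin{proof}
Let $(A_v)_{v\in V}$ be the family, and let $D$ be the set of all $b\in\N^V$ that are not blocking. In view of \eqref{dictionary} and Lemmas \ref{standard} and \ref{meaning}, statements (1) and (2) follow once we show that $D$ is $(h-1)$-filtered. By Lemma \ref{compact}, we may assume that the sets $A_v$ are compact.

Let $\prec$ be the order given by Lemma \ref{sweep} for $A=\emptyset$. For $b\in D$, let $p(b)$ be the least element of the non-empty closed set $\{p\in\Omega\mid\delta_b(p)\le t\}$. Put $V_p=\{v\in V\mid p\in A_v\}$, and let $u(b)$ be the restriction of $b$ to $V\setminus V_{p(b)}$. Then $|u(b)|\le t$, and as before the pair $(p(b),u(b))$ takes finitely many values. Let $D_{p,u}$ be the corresponding parts of $D$. Order them by decreasing $p$, and for equal $p$ by decreasing $|u|$. If $b\le b'$ in $D$, then either $p(b')\succ p(b)$, or $p(b')=p(b)$ and $u(b')\ge u(b)$. Hence this partition is descending.

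Fix a non-empty part $D_{p,u}$. Let $\G$ be the list consisting of the members of $u$, of $t+1-|u|$ copies of $H_p$, and of $t+1$ copies of $H_p\cup\{p\}$. Let $a\in\N^{V_p}$ and $q\in\Omega$. Then
\[
\delta_{\G+a}(q)\ge t+1\ \text{ if }q\succ p,\qquad
\delta_{\G+a}(p)=t+1,\qquad
\delta_{\G+a}(q)=\delta_{u+a}(q)\ \text{ if }q\prec p.
\]
Since $\delta_{u+a}(p)=|u|\le t$, we see that $\G+a$ is blocking if and only if $p(u+a)=p$. That is,
\[
D_{p,u}=u+L(\G,V_p).
\]
The point $p$ is a certificate for $(\G,V_p)$, and so $c(\G,V_p)\ge t+1$. By Proposition \ref{key} and Lemma \ref{operations}(2), the set $D_{p,u}$ is $(h-t-1+|u|)$-filtered. As $|u|\le t$, it is $(h-1)$-filtered. Thus $D$ is $(h-1)$-filtered by Lemma \ref{operations}(1).

For the last assertion, take a minimal blocking list with $h$ members. Then $\T_t(K)$ consists of the proper subsets of $V$, so $\widetilde H_{h-2}(\T_t(K);\K)\ne0$. Moreover, $\prod_{v\in V}x_v$ is a minimal generator of $I_K^{(t+1)}$ of degree $h$. Hence none of the bounds can be lowered.
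\end{proof}

Combining the theorem with Lemma \ref{MOlemma} and Helly's theorem, we obtain the geometric case of both conjectures of Kim and Lew.

\begin{corollary}\label{KLconvex}
Let $K$ be $d$-representable and let $t\ge0$. Then $\T_t(K)$ is $(\eta(d+1,t+1)-1)$-collapsible and $(\eta(d+1,t+1)-1)$-Leray. Moreover, $\reg(R/I_K^{(t+1)})\le\eta(d+1,t+1)-1$.
\end{corollary}

In the same way, Doignon's theorem gives the bound $\eta(2^d,t+1)-1$ for $\mathbb Z^d$-nerves.

As an application, we show that the colorful version of Helly's theorem with tolerance needs no more colors than the Helly number itself. The deduction is the argument of Kalai and Meshulam \cite{KM05} for collapsible complexes.

\begin{corollary}\label{colorful}
Let $K$ and $h$ be as in Theorem \ref{main}, and let $V_1,\ldots,V_h$ be non-empty subsets of $V$, not necessarily disjoint. Suppose that $\{v_1,\ldots,v_h\}\in\T_t(K)$ for every choice of $v_i\in V_i$. Then $V_i\in\T_t(K)$ for some $i$. The statement fails in general with $h-1$ subsets.
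\end{corollary}

\begin{proof}
Call the sets $\{v_1,\ldots,v_h\}$ with $v_i\in V_i$ colorful. Take a descending partition of $\T_t(K)$ into intervals whose apexes have at most $h-1$ elements. Let $[\sigma,F]$ be the first interval containing a colorful set $\{v_1,\ldots,v_h\}$. Since $|\sigma|\le h-1$, there is an index $i$ with $\sigma\subseteq\{v_j\mid j\ne i\}$. For $w\in V_i$, the set $\{v_j\mid j\ne i\}\cup\{w\}$ is colorful and contains $\sigma$. It lies in no earlier interval by the choice of $[\sigma,F]$, and in no later one because the partition is descending. Thus $w\in F$, and so $V_i\subseteq F\in\T_t(K)$.

For the last assertion, take a minimal blocking list with $h$ members and let all $h-1$ subsets be equal to $V$.
\end{proof}

\section{Tolerance complexes of collapsible complexes}\label{sec:collapsible}

In this section, we work in $\Lambda=\{0,1\}^V$ and assume only that $K$ is $d$-collapsible. A collapse writes $K=K'\cup 2^F$, which gives the overlapping splitting
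\[
\T_t(K)=\T_t(K')\cup\T_t(2^F).
\]
To remove the second part without disturbing the first, we need to filter the \emph{non-faces} of $\T_t(K')$. We first do this for $t=0$. As in Section \ref{sec:convex}, we take colons by one variable at a time. Each colon now lowers the Leray number, and this limits the depth of the recursion.

\begin{lemma}\label{nonfaces}
Let $Y$ be a $d$-collapsible and $\ell$-Leray complex on $V$, where $\ell\geq 0$. Then $2^V\setminus Y$ is $(\ell(d+1)+1)$-filtered. In particular, $2^V\setminus Y$ is $(d^2+d+1)$-filtered.
\end{lemma}

\begin{proof}
If $Y$ is void, then $2^V\setminus Y$ is a single interval with empty apex. Assume that $Y$ is not void, and proceed by induction on $\ell$.

Write $V=\{v_1,\ldots,v_n\}$ and $V_i=\{v_1,\ldots,v_i\}$. Sort the non-faces $\sigma$ by the least $i$ for which $\sigma\cap V_i\notin Y$. Ordered by increasing $i$, this is a descending partition. Its $i$-th part consists of the sets $\rho\cup\{v_i\}\cup\rho'$, where $\rho'\subseteq V\setminus V_i$ is arbitrary and $\rho$ belongs to
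\[
E=Y[V_{i-1}]\setminus\lk_Y(\{v_i\}).
\]
By Lemma \ref{operations}, it is enough to show that $E$ is $\ell(d+1)$-filtered.

\medskip
\noindent\textbf{Case I}: Let $\ell=0$. By Lemma \ref{standard}, the minimal non-faces of $Y$ are singletons, so $Y=2^F$ for some $F\subseteq V$. Then $E$ is either empty or equal to $2^{F\cap V_{i-1}}$. In both cases it is $0$-filtered.

\medskip
\noindent\textbf{Case II}: Let $\ell\ge1$, and write $v=v_i$. The complex $Y[V_{i-1}]$ has a descending partition into intervals $[\alpha,F]$ with $|\alpha|\le d$. For such an interval, put
\[
Y'=\{\rho\subseteq F\setminus\alpha\mid\rho\cup\alpha\cup\{v\}\in Y\}.
\]
Then $E\cap[\alpha,F]$ consists of the sets $\alpha\cup\rho$ with $\rho\in 2^{F\setminus\alpha}\setminus Y'$. The complex $Y'$ is void or is an induced subcomplex of a link of $Y$, and so it is $d$-collapsible.

We check that $Y'$ is $(\ell-1)$-Leray. We may assume that $Y'$ is not void. The complex $Y'[\emptyset]$ has no homology in non-negative degrees, so let $U\subseteq F\setminus\alpha$ be non-empty. Since $F\in Y$, the complex $Z=\lk_Y(\alpha)[U\cup\{v\}]$ is the union of the simplex $2^U$ and the cone over $Y'[U]$ with apex $v$. These two complexes are acyclic and meet in $Y'[U]$. By the Mayer--Vietoris sequence and Lemma \ref{standard},
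\[
\widetilde H_j(Y'[U];\K)\cong\widetilde H_{j+1}(Z;\K)=0\qquad\text{for }j\ge\ell-1.
\]

By the induction hypothesis, $2^{F\setminus\alpha}\setminus Y'$ is $((\ell-1)(d+1)+1)$-filtered. Since $|\alpha|\le d$, the set $E\cap[\alpha,F]$ is $\ell(d+1)$-filtered, and hence so is $E$.

\medskip
The last assertion is the case $\ell=d$, which applies by Lemma \ref{standard}.
\end{proof}

Next, we pass to arbitrary $t$. The use of Theorem \ref{skew} to bound the size of a free face is familiar from the work of Lew \cite{Lew}.

\begin{proposition}\label{tolerant nonfaces}
Let $Y$ be a $d$-collapsible complex on $V$. Put $\gamma=d^2+d+1$ and $M=\binom{t+d+1}{t}$. Then $N=2^V\setminus\T_t(Y)$ is $\gamma M$-filtered.
\end{proposition}

\begin{proof}
For $\tau\subseteq V$ with $|\tau|\le t$, put $N_\tau=\{\sigma\subseteq V\mid\sigma\setminus\tau\notin Y\}$, so that $N\subseteq N_\tau$. Apply Lemma \ref{nonfaces} to the complex $Y[V\setminus\tau]$ on $V\setminus\tau$, and then Lemma \ref{operations}(2) with $u=0$ and $Z=\tau$. We obtain a descending partition of $N_\tau$ into intervals whose apexes are non-faces of $Y$, are disjoint from $\tau$, and have at most $\gamma$ elements.

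Say that an interval $E$ with apex $\alpha$ has \emph{level} $m$ if $|\alpha|\le\gamma m$ and there are minimal non-faces $e_1,\ldots,e_m\subseteq\alpha$ of $Y$ and sets $\tau_1,\ldots,\tau_m$ of size at most $t$ such that
\[
e_i\cap\tau_i=\emptyset\ \text{ for all }i,\qquad e_i\cap\tau_j\ne\emptyset\ \text{ for all }i<j.
\]
By Lemma \ref{standard} and Theorem \ref{skew}, this forces $m\le M$.

\medskip
\noindent\textbf{Claim}: If $E$ has level $m$, then $E\cap N$ is $\gamma M$-filtered.

\noindent\textbf{Proof of the Claim}: We use descending induction on $m$, the statement being vacuous for $m>M$. If $\alpha\in N$, then $E\cap N=E$, and we are done because $|\alpha|\le\gamma M$.

Otherwise, there is a set $\tau_{m+1}$ of size at most $t$ with $\alpha\setminus\tau_{m+1}\in Y$. It meets each of $e_1,\ldots,e_m$. Let $D_1,\ldots,D_n$ be the intervals of the above partition of $N_{\tau_{m+1}}$, and let $\alpha_k$ be the apex of $D_k$. The sets $E\cap D_k\cap N$ form a descending partition of $E\cap N$. If $E\cap D_k$ is non-empty, then it is an interval with apex $\alpha\cup\alpha_k$. Choosing a minimal non-face $e_{m+1}\subseteq\alpha_k$, which is disjoint from $\tau_{m+1}$, we see that this interval has level $m+1$. By the induction hypothesis, $E\cap D_k\cap N$ is $\gamma M$-filtered. Now Lemma \ref{operations}(1) proves the claim.

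\medskip
The proposition follows by applying the claim to $E=2^V$, which has level $0$.
\end{proof}

\begin{theorem}\label{general}
Let $K$ be a $d$-collapsible complex and let $t\ge0$. Then $\T_t(K)$ is $k$-collapsible for
\[
k=t+(d^2+d+1)\binom{t+d+1}{t}.
\]
\end{theorem}

\begin{proof}
We show that $\T_t(K)$ is $k$-filtered, by induction on the number of steps in a $d$-collapse of $K$. If $K$ is void, then so is $\T_t(K)$. Otherwise, the first step removes an interval $[\sigma,F]$ and leaves a $d$-collapsible complex $K'$, and $K=K'\cup2^F$. Thus we have the descending partition
\[
\T_t(K)=\bigl(\T_t(2^F)\setminus\T_t(K')\bigr)\sqcup\T_t(K').
\]
The second part is $k$-filtered by the induction hypothesis.

The complex $\T_t(2^F)$ is the disjoint union of the intervals $[\tau,\tau\cup F]$, where $\tau\subseteq V\setminus F$ and $|\tau|\le t$. Ordering them by decreasing $|\tau|$ shows that $\T_t(2^F)$ is $t$-filtered. By Proposition \ref{tolerant nonfaces} and Lemma \ref{operations}(3), its intersection with $2^V\setminus\T_t(K')$ is $k$-filtered. The theorem now follows from Lemma \ref{operations}(1) and Lemma \ref{meaning}(1).
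\end{proof}

\section{Convex geometries and some concluding remarks}\label{sec:final}

The proofs in Section \ref{sec:convex} use the geometry of $\RR^d$ only through Lemmas \ref{compact} and \ref{sweep}, and so they extend to other notions of convexity. Following Edelman and Jamison \cite{EJ}, a finite \emph{convex geometry} is a non-empty finite set $\Omega$ with a family of subsets, called convex, that satisfies two conditions. First, the family contains $\emptyset$ and $\Omega$ and is closed under intersections. Second, every convex set other than $\Omega$ can be enlarged to a convex set by adding one point. Lists, nerves and the number $h_t(\Omega)$ are defined as in Section \ref{sec:prelim}.

\begin{theorem}\label{geometries}
The conclusions of Theorem \ref{main} hold for nerves of convex sets in any finite convex geometry $\Omega$ with $h=h_t(\Omega)$.
\end{theorem}

\begin{proof}
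The number $h$ is finite, because a minimal blocking list has at most $(t+1)|\Omega|$ members. Let $A$ be convex. Starting from $\emptyset$, add one point at a time through convex sets until $\Omega$ is reached. Intersecting this chain with $A$ gives a chain of convex sets from $\emptyset$ to $A$ that grows by at most one point at each step. Continue it from $A$ to $\Omega$ by one-point enlargements. The order in which the points appear has the three properties of Lemma \ref{sweep}, with every subset of $\Omega$ regarded as closed. The proofs of Lemma \ref{splitting}, Proposition \ref{key} and Theorem \ref{main} now apply without change, and Lemma \ref{compact} is not needed.
\end{proof}

For instance, the subtrees of a tree, together with the empty set, form a convex geometry with $h_0\le2$. Their nerves are the clique complexes of chordal graphs \cite{Gavril}. For these complexes, which are the subject of \cite{Sel}, Theorem \ref{geometries} and the proof of Lemma \ref{MOlemma} give the bound $\eta(2,t+1)-1=2t+1$.

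\subsection{Concluding remarks:}
We end by indicating what separates our results from Conjecture \ref{conj} in full generality.
\begin{enumerate}
\item[$\bullet$] The sharp bound depends on being able to sweep starting from any member of the family. This is what keeps the old certificates inside the auxiliary set $H_p$ in Lemma \ref{splitting}. A $d$-collapsible complex comes with only one such order, and a $d$-Leray complex with none. We do not know a substitute for Lemma \ref{sweep} in these settings.
\item[$\bullet$] The bound of Theorem \ref{general} is $O(t^{d+1})$ for fixed $d$ and $O(d^{t+2})$ for fixed $t$. By \cite{Tuza}, the conjectured bound has order $t^d$ and $d^{t+1}$, respectively. In each range, the gap is therefore one power of the growing parameter.
\item[$\bullet$] For a $d$-representable complex, Proposition \ref{key} with $t=0$ and $\G$ empty shows that the non-faces are $(d+1)$-filtered. For a $d$-collapsible complex, Lemma \ref{nonfaces} gives only $d^2+d+1$. A linear bound here would make Theorem \ref{general} of the conjectured order for every fixed $t$.
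\end{enumerate}

These observations lead to the following two questions.

\begin{question}
Is there an absolute constant $C$ such that the non-faces of every $d$-collapsible complex form a $C(d+1)$-filtered set?
\end{question}

\begin{question}
Is there a function $g$ such that every $d$-collapsible complex is the nerve of a family of convex sets in a finite convex geometry with Helly number at most $g(d)$?
\end{question}

\end{document}
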